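# On rational curves with many quadruple points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct arrangements of $N$ smooth conics in $\mathbb{CP}^2$ which have $N(N-3)/3$ ordinary quadruple points and only $O(N)$ other singularities, all ordinary. It follows that the infimum of the $H$-constants of conic arrangements is exactly $-4$, and that the same holds for plane curves with rational components. The value $-4$ is also approached by unions of a rational curve with a line, and by irreducible rational curves on K3 surfaces. Finally, we answer a question of Orevkov by constructing an irreducible rational plane curve of degree 17 with 20 ordinary quadruple points.

---

Let $C\subset\mathbb{CP}^2$ be a reduced singular curve of degree $d$, and let $m_1,\dots,m_r$ be the multiplicities of its singular points, infinitely near ones included. Its *$H$-constant* is
$$H(C)=\frac{d^2-\sum m_i^2}{r}.$$
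This invariant comes from the study of the bounded negativity conjecture [1]. Dimca, Harbourne, and Sticlaru [2] related it to the question of how many points of high multiplicity a curve with rational components can have. Orevkov [10] disproved one of their conjectures with a rational curve of degree 10 having 12 triple points, and asked about the analogue for quadruple points.

The Bogomolov–Miyaoka–Yau inequality gives $H(C)>-4$ when all components of $C$ are rational. We show that this bound is sharp, already for conics.

Throughout, $\omega=e^{2\pi i/3}$ and $E$ is the elliptic curve $v^2=t^3-1$ with origin at infinity. The automorphism $(t,v)\mapsto(\omega t,v)$ is also denoted by $\omega$.

**Theorem 1.** *Let $\mathcal G\subset E$ be an $\omega$-invariant subgroup whose order $2N+1>1$ is prime to $6$, for example $E[n]$ with $n>1$ prime to $6$. Let $\gamma(x,y)$ be a general quadratic form. Then the $N$ conics*
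$$(\tau^3-1)\big(z^2+\gamma(x,y)\big)=3y^2+6\tau^2xy+(4\tau-\tau^4)x^2,\qquad \tau\in t(\mathcal G\setminus\{0\}),\tag{1}$$
*are smooth and pairwise transverse. Their union $C$ has $N(N-3)/3$ quadruple points, $2N/3$ triple points, $2N$ nodes, and no other singularities. In particular,*
$$H(C)=-\frac{4N-6}{N+5}.$$

**Theorem 2.** (a) *Among plane curves with rational components, and among arrangements of smooth conics, the infimum of $H$ is $-4$. It is not attained.*

(b) *There exist a line $L$ and irreducible rational plane curves $C_n$ with $H(C_n\cup L)\to-4$.*

(c) *For each $k\ge0$, some K3 surface contains an irreducible rational curve which has $k(k+1)/2$ ordinary quadruple points and no other singularities. For $m\ge5$, a rational curve on a K3 surface whose singularities are all ordinary $m$-fold points has at most $68/(m-4)$ of them.*

**Theorem 3.** *There exists an irreducible rational plane curve of degree $17$ whose singularities are $20$ ordinary quadruple points.*

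Theorem 1 and the examples of Theorem 2 are obtained in §1, and the inequalities of Theorem 2 in §2. Theorem 3 is proved in §3, which does not use §§1–2.

We do not know whether *irreducible* rational plane curves can approach $-4$, nor whether such curves with only quadruple points exist in unbounded degree. Our results do not decide the bounded negativity conjecture itself.

**Remark 1.** For lines, the lowest known value is $-225/67$, given by the Wiman arrangement [1]. The curves of Theorem 1 go below it once $N\ge36$. For conics, the lower bound $-9/2$ was proved in [12]. For arrangements of smooth curves of any degrees with ordinary singularities, the lowest limit value we know of in the literature is $-25/7$, from [11]. Roulleau [13] approached $-4$ using the arrangements of smooth cubics from [15]. Those have components of genus one, and non-ordinary points of growing multiplicity. For $H$-constants on K3 surfaces, see [6], [14].

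**Remark 2.** The logarithmic Chern numbers of the arrangements (1) are $\bar c_1^2=\frac83N^2+O(N)$ and $\bar c_2=N^2+O(N)$, so their slopes tend to $8/3$. For complex line arrangements, the slopes are conjectured not to accumulate above $5/2$ [3]. Thus that conjecture does not extend to conics.

## §1. Constructions based on the equianharmonic elliptic curve

For $(P,Q)\in E\times E$ put
$$R=\omega P+\omega^2Q,\qquad S=\omega^2P-\omega Q.$$
The four curves $P=0$, $Q=0$, $R=0$, $S=0$ form Hirzebruch's arrangement [5]. Its preimages under isogenies have only quadruple points. In [15] these preimages are divided by the scalar action of $\omega$, which leaves almost all components elliptic.

Our idea is to divide by groups which make the components rational. For instance, the complex reflection $(P,Q)\mapsto(P,R)$ permutes $P,Q,R,S$ up to sign and acts with fixed points on each curve $P=\text{const}$. This leads to the conics (1). The proof below is a direct computation.

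### 1.1. A family of conics on a quadric cone

On the cone $Y=\mathbb P(1,1,2)$ with coordinates $(x:y:w)$, consider the curves $B_\tau=\{F_\tau=0\}$, where
$$F_\tau=x^2\tau^4+w\tau^3-6xy\tau^2-4x^2\tau-(3y^2+w).$$
If $\tau^3\ne1$, then $B_\tau$ is the graph of a quadratic form $w=w(x,y)$. It is smooth and misses the vertex.

Let $t_1\ne t_2$ with $t_i^3\neq1$, and put $s=t_1+t_2$, $p=t_1t_2$. Eliminating $w$, we find that $B_{t_1}\cap B_{t_2}$ is given by
$$3(s^2-p)\,y^2+6(p^2+s)\,xy+(p^3+6ps-s^3+4)\,x^2=0.\tag{2}$$
The discriminant of this form is
$$-12\,(t_1^3-1)(t_2^3-1)(t_1-t_2)^2\neq0.\tag{3}$$
Hence $B_{t_1}$ and $B_{t_2}$ meet transversally at two points.

A point $(1:y:w)$ lies on $B_\tau$ exactly when $\tau$ is a root of the monic quartic $F_\tau(1,y,w)$. Write a monic quartic as $\tau^4-e_1\tau^3+e_2\tau^2-e_3\tau+e_4$. Comparing coefficients, we see that the points of $Y$ with $x\ne0$ correspond bijectively to the quartics with
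$$e_3=4,\qquad I:=e_2^2-3e_1e_3+12e_4=0.\tag{4}$$
In terms of the roots $t_1,\dots,t_4$,
$$I=(u_1+\omega u_2+\omega^2u_3)(u_1+\omega^2u_2+\omega u_3),$$
where $u_1=t_1t_2+t_3t_4$, $u_2=t_1t_3+t_2t_4$, and $u_3=t_1t_4+t_2t_3$. If $t_1=t_2$, then $I=(t_1-t_3)^2(t_1-t_4)^2$. So a quartic satisfying (4) has either four distinct roots or a root of multiplicity at least three.

### 1.2. The addition law

**Lemma.** *If $P,Q,R,S$ are non-zero, then the monic quartic with roots $t(P),t(Q),t(R),t(S)$ satisfies* (4).

*Proof.* By continuity we may take $P=(t_1,v_1)$ and $Q=(t_2,v_2)$ general. Keep the notation $s,p$ and put
$$a=\omega t_1+\omega^2t_2,\quad \alpha=\omega t_1-\omega^2t_2,\qquad b=\omega^2t_1+\omega t_2,\quad\beta=\omega^2t_1-\omega t_2 .$$
The chord formula gives, for $t_3=t(R)$ and $t_4=t(S)$,
$$t_3+a=\frac{(v_1-v_2)^2}{\alpha^2},\qquad t_4+b=\frac{(v_1+v_2)^2}{\beta^2}.\tag{5}$$
Since $\alpha\beta=t_1^2+t_1t_2+t_2^2$ and $v_1^2-v_2^2=t_1^3-t_2^3$, the product of these two expressions is $(t_1-t_2)^2$. Since $ab=t_1^2-t_1t_2+t_2^2$, this means that
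$$t_3t_4+bt_3+at_4+p=0.\tag{6}$$
The left side is $u_1+\omega^2u_2+\omega u_3$. Hence $I=0$.

Next, $p-sb=-\alpha^2$ and $p-sa=-\beta^2$. Therefore (6) yields
$$e_3=p(t_3+t_4)+st_3t_4=-\alpha^2t_3-\beta^2t_4-sp .$$
We have $\alpha^2a=t_1^3+t_2^3-pa$, $\ \beta^2b=t_1^3+t_2^3-pb$, and $a+b=-s$. Substituting (5), we get
$$e_3=-2(v_1^2+v_2^2)+2(t_1^3+t_2^3)=4.\qquad\square$$

Denote the corresponding point of $Y$ by $\Phi(P,Q)$. Its coordinate $y$ is a rational function on $E\times E$ which solves (2) with $x=1$. By (3), the discriminant is $-12\big(v_1v_2(t_1-t_2)\big)^2$. As $E\times E$ is irreducible, $y$ is given by the quadratic formula with one fixed choice of sign in $\pm\sqrt{-12}\,v_1v_2(t_1-t_2)$. Replacing $Q$ by $-Q$ changes the sign of $v_2$. Hence
$$B_{t_1}\cap B_{t_2}=\{\Phi(P,Q),\ \Phi(P,-Q)\}\quad\text{if } t_1^3,\ t_2^3,\ 1\text{ are distinct}.\tag{7}$$

### 1.3. Proof of Theorem 1

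Let $T=t(\mathcal G\setminus\{0\})$. The group $\mathcal G$ has no points of order 2 or 3. So $T$ has $N$ elements, $\omega T=T$, and $\tau^3\ne0,1$ for $\tau\in T$. By §1.1 the curves $B_\tau$, $\tau\in T$, are pairwise transverse. We list their intersection points.

*Points with $x=0$.* The curve $B_\tau$ meets this line at the single point $w=3y^2/(\tau^3-1)$. This gives $N/3$ triple points, one for each set $\{\tau,\omega\tau,\omega^2\tau\}$.

*Points with $x\neq0$.* Every such point has the form $\Phi(P,Q)$ with $P,Q,R,S\in\mathcal G\setminus\{0\}$. For a pair $B_{t_1},B_{t_2}$ with $t_1^3\ne t_2^3$, this follows from (7). Otherwise we may assume $t_2=\omega t_1$. One of the two common points then has $x=0$. The other is $\Phi(P,-\omega P)$, for which $R=(\omega-1)P$ and $S=2\omega^2P$ are non-zero.

So at an intersection point with $x\ne0$, all roots of the quartic lie in $T$. By §1.1 the point is quadruple, unless the quartic has a root $\tau$ of multiplicity at least three. In that case $e_3=4$ forces the remaining root to be $(4-\tau^3)/(3\tau^2)\ne\tau$, and the point is a node.

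For each $\tau=t(P)\in T$ this node does occur. It is $\Phi(P,P)$, for which $R=-P$ and $S=(\omega^2-\omega)P\neq0$. Hence there are exactly $N$ nodes.

Let $q$ be the number of quadruple points. Any two of the curves meet twice, so
$$N(N-1)=6q+3\cdot\tfrac N3+N,\qquad\text{i.e.,}\qquad q=\tfrac16N(N-3).$$

Now consider the double cover $\mathbb P^2\to Y$ given by $w=z^2+\gamma(x,y)$. It is branched at the vertex and along the curve $w=\gamma$. For general $\gamma$, this curve is transverse to all the $B_\tau$ and avoids their intersection points. The preimages of the $B_\tau$ are then the smooth conics (1), and each singular point has two preimages of the same type. This gives the stated numbers. Finally,
$$r=\tfrac13N(N+5),\qquad d^2-\sum m_i^2=-\tfrac13N(4N-6).\qquad\square$$

### 1.4. A rational curve and a line

We prove Theorem 2(b). Let $\theta=\omega-\omega^2\in\operatorname{End}E$. Its kernel $\{0,\pm o\}$ is the fixed point set of $\omega$. Let $G$ be the group of order 18 acting on $A=E\times E$ and generated by
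$$(x,y)\mapsto(x,\omega y),\qquad (x,y)\mapsto(x+o,y+o),\qquad(x,y)\mapsto(-x,-y).$$
The action is free outside the curve $M=\{\theta y=0\}$ and a finite set. Along $M$ the quotient map has ramification index 3.

For $n\equiv1\pmod3$, put
$$F=\{\theta x=0\},\qquad S_j=\{x=n\omega^jy\},\qquad D_n=F+S_0+S_1+S_2 .$$
The singular points of $D_n$ are the $3n^2$ points $(ny,y)$ with $\theta ny=0$. All are ordinary quadruple points. We have $D_n^2=36n^2$ and $D_n\cdot M=18$.

The group $G$ permutes the three components of $F$ transitively, and likewise the $S_j$. The curves $\{x=0\}$ and $S_0$ are invariant under $-1$. So the image $\bar D_n$ of $D_n$ in $Z_0=A/G$ consists of two rational curves, one of which, $\bar F$, does not depend on $n$. Moreover,
$$\bar D_n^2=2n^2,\qquad K_{Z_0}\cdot\bar D_n=-2,$$
and $\bar D_n$ has $n^2/6+O(1)$ ordinary quadruple points, all on $\bar F$.

The first projection induces a fibration $Z_0\to\mathbb P^1$ with general fiber $E/\langle\omega\rangle=\mathbb P^1$. Thus $Z_0$ is rational. The curve $\bar F$ has multiplicity 2 in its fiber, so it is contracted in a relatively minimal model. It is therefore the exceptional curve over a point of some blow-up of a Hirzebruch surface. That point has a Zariski neighborhood isomorphic to $\mathbb C^2$, with coordinates $(\xi,\eta)$ centered at it. The functions $(\xi,\eta/\xi)$ define a birational map $Z_0\dashrightarrow\mathbb P^2$ which takes $\bar F$ to a line $L$. For large $n$, the image of $\bar D_n$ is $C_n\cup L$ with $C_n$ irreducible and rational.

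Fix a smooth surface $Z$ with birational morphisms to $Z_0$ and $\mathbb P^2$, and let $D_n'\subset Z$ be the strict transform of $\bar D_n$. All multiplicities of $D_n$, infinitely near ones included, are at most 4. So in the pullback of $\bar D_n$ to $Z$, the exceptional curves have bounded coefficients. Consequently,
$$(D_n')^2=2n^2+O(1),\qquad K_Z\cdot D_n'=O(1).$$
By the genus formula, $\sum m_i(m_i-1)=2n^2+O(1)$, the sum being over the singular points of $D_n'$. The quadruple points above account for all but $O(1)$ of this sum. Hence the other singular points are bounded in number and in multiplicity.

Thus $D_n'$ is resolved by $n^2/6+O(1)$ blow-ups, after which its self-intersection is $-\frac23n^2+O(1)$. The morphism $Z\to\mathbb P^2$ consists of a fixed number of blow-ups. So the minimal resolution of $C_n\cup L$ satisfies the same two estimates, and $H(C_n\cup L)\to-4$. $\square$

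### 1.5. Irreducible curves on K3 surfaces

Here we need a group which permutes all four directions of Hirzebruch's arrangement. We also need invariant sublattices of large index which do not split its components. Quaternions provide both.

Let $\mathcal H\subset\mathbb H$ be the Hurwitz order, and identify $\omega$ with $(-1+i+j+k)/2$. Put $\mathcal O=\mathbb Z[\omega]$, and let $\mathbb C=\mathbb R[\omega]$ act on $\mathbb H$ on the right. The group $Q_8=\{\pm1,\pm i,\pm j,\pm k\}$ acts on the left, by complex linear maps of determinant 1. It permutes the four lines $q\mathbb C$, $q\in\{1,i,j,k\}$.

The identity $\omega-i\omega=i+j$ shows that $\mathcal H=\mathcal O\oplus i\mathcal O$. Conjugating by $\omega$ and multiplying by $Q_8$, we get $\mathcal H=q\mathcal O\oplus q'\mathcal O$ for any two distinct $q,q'\in\{1,i,j,k\}$. Hence the lines $\lambda+q\mathbb C$, $\lambda\in\mathcal H$, meet only at the points of $\mathcal H$, four at each point.

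Let $n$ be odd, so that $\mathcal H/n\mathcal H\cong M_2(\mathbb Z/n)$. Modulo each prime divisor of $n$, the element $\omega$ is not a scalar. So there is a vector $\xi\in(\mathbb Z/n)^2$ such that $\xi,\omega\xi$ is a basis. Its annihilator $\Lambda\subset\mathcal H$ is a left ideal of index $n^2$, and
$$\Lambda+q\mathcal O=\mathcal H\qquad(q=1,i,j,k).$$
Therefore the image of our lines in the abelian surface $A=\mathbb H/\Lambda$ consists of just four elliptic curves. They meet at the $n^2$ points of $\mathcal H/\Lambda$, and $Q_8$ permutes them transitively.

On the Kummer surface $K$ of $A$, these curves give four smooth rational curves. The origin is the only 2-torsion point in $\mathcal H/\Lambda$, and its blow-up separates the four branches. So the four rational curves meet exactly at $(n^2-1)/2$ ordinary quadruple points.

The group $V=Q_8/\{\pm1\}$ acts symplectically on $K$ and permutes the four curves simply transitively. It acts freely on their union. Indeed, a point of the union fixed by $g\neq\pm1$ lies on two of the curves, so it comes from some non-zero $x\in\mathcal H/\Lambda$ with $gx=\pm x$. Then $-x=g^2x=x$, which is impossible for odd $n$.

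The image of the union is thus an irreducible rational curve in the smooth part of $K/V$. Its singularities are $(n^2-1)/8$ ordinary quadruple points. The minimal resolution of $K/V$ is a K3 surface [9]. Taking $n=2k+1$ proves the first assertion of Theorem 2(c). $\square$

## §2. The lower bounds

The arguments of this section are standard; compare Hao [4]. We use the logarithmic Bogomolov–Miyaoka–Yau inequality in the following form (a special case of [7, Theorem 0.1]). *If $D$ is a smooth curve on a smooth projective surface $X$, and some positive multiple of $K_X+D$ is effective, then*
$$(K_X+D)^2\le3\,e(X\setminus D).\tag{8}$$

### 2.1. The plane

Let $C$ have rational components, and let $X\to\mathbb P^2$ be the blow-up of its $r$ singular points. The strict transform of $C$ is a disjoint union of smooth rational curves, and its self-intersection is $rH(C)$. Let $D$ be the sum of those which have negative self-intersection, and let $s$ be their number. It suffices to show that $-D^2<4r$, and we may assume $s\geq1$.

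The Hodge index theorem gives $s\le r$, and adjunction gives $K_X\cdot D=-2s-D^2$. Let $\delta$ be the degree of the image of $D$ in the plane. There are three cases.

- If $\delta\le3$, then $-D^2=2s+K_X\cdot D\le2s-3\delta+3r\le3r$.
- If $|2K_X+D|\ne\varnothing$, then (8) applies. It reads $9-r-4s-D^2\le3(3+r-2s)$, so $-D^2\le4r-2s$.
- If $\delta\ge4$ and $|2K_X+D|=\varnothing$, then $h^2(2K_X+D)=h^0(-K_X-D)=0$. By Riemann–Roch, $0\ge\chi(2K_X+D)=10-r-3s-D^2$, so $-D^2\le4r-10$.

Thus $H(C)>-4$. Together with Theorem 1, this proves Theorem 2(a). $\square$

### 2.2. K3 surfaces

Suppose that the singularities of a rational curve on a K3 surface are $r$ ordinary $m$-fold points. Blow them up, and let $D$ be the strict transform. Then
$$K_X^2=-r,\qquad K_X\cdot D=mr,\qquad D^2=-2-mr.$$
Inequality (8) becomes $(m-1)r-2\le3(22+r)$, that is, $(m-4)r\le68$. This completes the proof of Theorem 2(c). $\square$

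## §3. A curve of degree 17 with 20 quadruple points

### 3.1. Reduction to a pair of rational functions

This reduction is due to Orevkov [10, §§1.1–1.3]. We include it for completeness.

Let $f,g$ be rational functions of degree 4. On $\mathbb P^1\times\mathbb P^1$ consider the curves $L=\{y=f(x)\}$ and $C=\{x=g(y)\}$, so that $L\cdot C=17$. *Suppose that they meet with multiplicity $4$ at four points.* Then they have one more common point, where they are transverse.

A general line $A=\{y=y_0\}$ meets $L$ at four points outside $C$, and the vertical lines through these points are transverse to $C$. Blow up the four points and contract the four vertical lines. Now $A^2=-4$, $L^2=4$, and $A\cap L=\varnothing$. The curve $C$ has acquired four ordinary quadruple points outside $A\cup L$, and has no other singularities.

Contracting $A$ gives $\mathbb P(1,1,4)$, with coordinates $(x_0:x_1:w)$ in which $L=\{w=0\}$. Here $C$ has weighted degree 17. Let $C'\subset\mathbb P^2$ be its preimage under the cyclic cover $w=x_2^4$. It is a curve of degree 17, and we list its singularities.

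- Over the four quadruple points of $C$ there are 16 ordinary quadruple points.
- At each of the four tangency points with $L$, the local equation $w=\kappa\xi^4+\cdots$, $\kappa\neq0$, becomes $x_2^4=\kappa\xi^4+\cdots$. This gives four more ordinary quadruple points.
- Over the transverse point, $C'$ is smooth.
- At $(0:0:1)$, $C'$ is smooth. Indeed, $C$ does not contain $A$, so its equation has a term $w^4\ell(x_0,x_1)$ with $\ell$ linear and non-zero.

The covering group permutes the components of $C'$ transitively and fixes a smooth point of $C'$. Hence $C'$ is irreducible. Its genus is $120-20\cdot6=0$.

### 3.2. The construction

Orevkov checked that there is no such pair symmetric under $(x,y)\mapsto(y,x)$. We use the symmetry $(x,y)\mapsto(y,-x)$ of order 4 instead. Put
$$f(x)=\frac{x(a+bx^2)}{e+cx^2+x^4},\qquad g=-f .$$
On the torus $xy\ne0$, the map $(x,y)\mapsto(\xi,u)=(y/x,\,xy)$ is an unramified double cover. The curves $L$ and $C$ are the preimages of
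$$e\xi^2+(cu-a)\xi+u^2-bu=0,\qquad(u^2+bu)\xi^2+(cu+a)\xi+e=0.\tag{9}$$
The resultant of these polynomials with respect to $\xi$ is
$$(e^2+b^2u^2-u^4)^2+\big(ea+(a-bc)u^2\big)^2-u^2(ec+ab-cu^2)^2 .$$
It equals $(u^2-1)^4$ if and only if
$$2b^2+c^2=4,\qquad a^2+b^2(b^2+c^2)+2ec^2-2e^2=6,\qquad e^2(e^2+a^2)=1,\tag{10}$$
$$4eabc=4+2e^2b^2+2ea^2-e^2c^2-a^2b^2.\tag{11}$$
The equations (10) are satisfied by
$$a^2=\frac{1-e^4}{e^2},\qquad b^2=-\frac{(1-e)^2}{e},\qquad c^2=\frac{2(1+e^2)}{e}.$$
With these values, (11) becomes
$$4e^4abc=(1-e)(1+e^2)\,\Pi,\qquad\Pi=1-e+e^2+7e^3.\tag{12}$$
The squares of the two sides of (12) agree whenever
$$0=\Pi^2+32e^4(1-e^2)=(1+e^2)(17e^4+14e^3+2e^2-2e+1).$$
Let $e$ be a root of the last factor, and choose the sign of $a$ so that (12) holds. Note that $e\ne0,\pm1,\pm i$.

The resultant of $a+bX$ and $e+cX+X^2$ is
$$a^2-abc+eb^2=-\frac{(1-e)^2(1-e^2)^2}{4e^4}\ne0,$$
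so $f$ has degree 4.

For $u=\pm1$ the two polynomials (9) are not proportional, because the minor formed by their outer coefficients is
$$e^2+b^2-1=\frac{(e-1)(e^2+1)}{e}\neq0.$$
So they have exactly one common root $\xi$, and it is non-zero since $e\neq0$. The first polynomial has the non-zero constant $e$ as leading coefficient. Hence the intersection multiplicity at this point is the order of the resultant, namely 4.

Lifting these two points to the $(x,y)$-torus, we obtain four points where $L$ and $C$ meet with multiplicity 4. By §3.1, Theorem 3 follows. $\square$

### 3.3. Why the construction stops at $n=4$

In [10, §1.3] it is observed that a pair $f,g$ of degree $n$ with $n$ contacts of order $n$ would give a rational curve of degree $n^2+1$ with $n^2+n$ ordinary $n$-fold points. *No such pair exists for $n\ge5$.*

Indeed, $h=g\circ f$ would have $n$ fixed points of multiplicity at least $n$. It would therefore have at least $n(n-1)$ disjoint invariant immediate parabolic basins. By Fatou's theorem [8, §10], each of these basins contains a critical point of $h$, and hence a critical value. A critical value of $h$ is either a critical value of $g$ or the image under $g$ of a critical value of $f$. So $h$ has at most $4(n-1)$ critical values, and $n\le4$.
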